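# Equivalence of Deterministic Macro Tree Transducers with Boundedly Many States, Parameters and Calls is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a deterministic macro tree transducer *$n$-bounded* if it has at most $n$ states, $n$ look-ahead states and $n$ parameters, and no rule contains more than $n$ different calls on the same input subtree. We show that two inequivalent $n$-bounded transducers differ on an input whose depth is bounded in terms of $n$ alone. The bound does not depend on the alphabets or on the sizes of the rules. Calls may be nested, and parameters may be copied, permuted and deleted. Hence equivalence is decidable for every fixed $n$, in polynomial time if the input ranks are bounded as well. The proof rests on a uniform chain condition for noncommutative polynomial equations with arbitrary coefficients, which we obtain by valuation theory and differential algebra. We do not show that the bound is computable from $n$. The existence of one algorithm for all $n$ therefore remains open.

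## I. Introduction

Macro tree transducers [10] model functional programs that recurse over an input tree and accumulate output in parameters. Engelfriet asked in 1980 whether equivalence of deterministic such transducers is decidable [8]. Seidl, Maneth and Kemper [18] settled his question for top-down tree-to-string transducers and left the one for macro tree transducers open.

As an example, consider the transducer with the rules

$$
\begin{aligned}
q(a(x),y_1,y_2)&\to q\big(x,\;q(x,y_1,y_2),\;q(x,y_2,y_1)\big)\\
q(e,y_1,y_2)&\to f(y_1,y_2),
\end{aligned}
$$

started with the parameters $b,c$. A second transducer is started with the parameters $f(b,c),f(c,b)$ and has the rules

$$
\begin{aligned}
q'(a(x),y_1,y_2)&\to q'\big(x,\;f(U,V),\;f(V,U)\big)\\
q'(e,y_1,y_2)&\to y_1,
\end{aligned}
$$

where $U=q'(x,y_1,y_2)$ and $V=q'(x,y_2,y_1)$. The two are equivalent. On $a^k(e)$, both apply the map $(y_1,y_2)\mapsto(f(y_1,y_2),f(y_2,y_1))$ to $(b,c)$ exactly $2^k$ times and return the first component. Both are $3$-bounded. They nest calls on the same subtree, copy and exchange parameters, and produce outputs of doubly exponential size.

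Our main result (Theorem 15) is the following.

> For every $n$ there is a number $D(n)$ such that any two inequivalent $n$-bounded macro tree transducers differ on an input of depth at most $D(n)$.

Every transducer is $n$-bounded for some $n$. For fixed $n$, the alphabets, the number of rules and the output built by each rule are unrestricted, and the theorem makes equivalence decidable on this class. Consequently, no reduction that stores an instance in the alphabets and output contexts, while keeping $n$ fixed, can prove Engelfriet's problem undecidable. The result falls short of solving that problem, since the proof does not compute $D(n)$.

We proceed in three stages.

First, we represent a tree with parameters by the sums of its paths. Substitution then becomes multiplication of noncommutative polynomials. A deep minimal counterexample yields a long chain of equations, none of which follows from its predecessors. The sizes of these equations are controlled by $n$, but their coefficients are arbitrary. Hilbert's basis theorem does not apply, since free algebras are not Noetherian. Matrices of a fixed dimension cannot replace the letters either, since they satisfy polynomial identities.

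Second, we express noncommutative multiplication by commutative multiplication and two derivations. The equations become power series in a parameter $\hbar$, with derivatives of unbounded order.

Third, we prove a basis theorem for such series. The unknowns are adjoined one at a time. An induction on multiplicities reduces to an unknown that is a simple root of a differential equation, and such a root can be described with one derivation fewer.

### Related Work

Equivalence is decidable for top-down tree transducers [11], for separated non-nested attribute systems [6, 19] and for macro tree transducers of linear size increase [9]; see the survey [16]. The method of [18] covers top-down tree-to-string transducers and macro transducers with unary string output. These results restrict the output or the use of parameters, and each gives one algorithm for its whole class. They are thus incomparable with ours.

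The complexity of the method of [18] is studied in [2]. Its direct extension to polynomials with substitution leads to an undecidable problem [3]. Equivalence has recently been shown undecidable for higher-order recursion schemes [21] and for polyregular programs of higher type [4].

For words, the analogous chain condition follows from the matrix proof of Ehrenfeucht's conjecture [12]; see also [1]. Several of our tools have predecessors as well.

- The representation of trees by their paths goes back to Courcelle [5]. It underlies the deterministic series of Sénizergues [20].
- The product of Section IV is the composition formula for symbols of differential operators. Makar-Limanov [15] used it to solve noncommutative equations.
- Lemma 7 is a differential Hensel lemma of the kind used by Scanlon [17].
- Lemma 8 uses maximal contact, as in resolution of singularities [14].
- Lemma 5 is modelled on the treatment of the coefficients of analytic functions in [7].
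- Lemma 10 uses the reduction by separants known from the Ritt–Raudenbush theorem [13].

All of these steps are proved below.

### Organization of the remaining paper

Section II fixes notation. Sections III and IV contain the two translations. Section V defines the finiteness property that we need, and Section VI shows that it survives the adjunction of an unknown. Section VII deals with arbitrary coefficients and proves the main theorem. Section VIII treats two further models.

## II. Preliminaries

The *depth* of a tree is the number of nodes on a longest path from the root to a leaf. A *transducer* $M$, that is, a deterministic macro tree transducer with regular look-ahead, consists of:

- finite ranked alphabets $\Sigma$ and $\Delta$ for input and output;
- a complete deterministic bottom-up automaton over $\Sigma$, with a set $P$ of look-ahead states;
- a finite set $Q$ of states, each with parameters $y_1,\dots,y_l$;
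- an initial state $q_0$ and $l$ trees over $\Delta$ as initial parameters;
- at most one right-hand side $T$ for each $q\in Q$, each $f\in\Sigma$ of rank $k$ and each tuple in $P^k$.

Right-hand sides are generated by

$$T::=y_j\ \mid\ h(T_1,\dots,T_s)\ \mid\ q'(x_i,T_1,\dots,T_l),$$

where $h\in\Delta$ has rank $s$, $q'\in Q$ and $1\le i\le k$. A subterm of the last form is a *call on $x_i$*.

For $t=f(t_1,\dots,t_k)$, the tree $[\![q]\!](t)$ over $\Delta\cup\{y_1,\dots,y_l\}$ is obtained from the right-hand side for $q$, $f$ and the look-ahead states of the $t_i$. Each call $q'(x_i,T_1,\dots,T_l)$ is replaced by $[\![q']\!](t_i)$, with the values of $T_1,\dots,T_l$ substituted for the parameters. As in [18], the result is defined if the right-hand side exists and all its calls are defined. The output $M(t)$ is $[\![q_0]\!](t)$ with the initial parameters substituted.

The transducer is *$n$-bounded* if $|Q|,|P|,l\le n$ and, for each right-hand side and each $i$, at most $n$ different subterms are calls on $x_i$. Each of these subterms may occur any number of times.

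A *witness* for two transducers over the same alphabets is an input on which exactly one is defined, or on which they produce different outputs. They are *equivalent* if there is no witness.

Let $R$ be the ring of formal power series over $\mathbb Q$ in noncommuting letters $\lambda_1,\lambda_2,\dots$, where each series uses finitely many letters. An *$R$-polynomial of size at most $s$* in unknowns $Z_1,\dots,Z_m$ is a sum of at most $s$ terms

$$c_0Z_{i_1}c_1\cdots Z_{i_e}c_e\qquad(0\le e\le s,\quad c_0,\dots,c_e\in R).$$

The size does not take the coefficients into account. The size of a product or composition of $R$-polynomials is bounded in terms of their sizes.

For $g:\mathbb N\to\mathbb N$, an *$(m,g)$-chain of length $N$* consists of $R$-polynomials $F_1,\dots,F_N$, with $F_i$ of size at most $g(i)$, and points $a_1,\dots,a_N\in R^m$ such that

$$F_i(a_j)=0\quad(i<j),\qquad F_j(a_j)\ne0 .$$

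## III. From Macro Tree Transducers to Noncommutative Polynomials

For each $h\in\Delta$ and $0\le k\le\operatorname{rank}(h)$, reserve a letter $(h,k)$. Spell a step from an $h$-node to its $k$th child as $(h,k)$. For a tree $T$ over $\Delta\cup\{y_1,\dots,y_l\}$, define $[T]\in R^{l+1}$ as follows.

- The component $[T]_0$ is the sum of the words $w\,(h,0)$, where $w$ spells a path from the root to a node labelled $h\in\Delta$.
- For $j\ge1$, the component $[T]_j$ is the sum of the paths from the root to the occurrences of $y_j$.

The vector $[T]$ determines $T$. Writing $\mathbf e_0,\dots,\mathbf e_l$ for the unit vectors, we have $[y_j]=\mathbf e_j$ and

$$
\begin{aligned}
[h(T_1,\dots,T_s)]&=(h,0)\,\mathbf e_0+\textstyle\sum_k (h,k)\,[T_k],\\
\big[\,T[T_1/y_1,\dots,T_l/y_l]\,\big]&=[T]_0\,\mathbf e_0+\textstyle\sum_k [T]_k\,[T_k].
\end{aligned}\tag{1}
$$

Fix two $n$-bounded transducers $M,M'$. The *type* of an input tree consists of its two look-ahead states and the two sets of states that are defined on it. It is determined by the root label and the types of the children. Number the types by integers between $1$ and $p=n^24^n$.

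Let $m=1+2n(n+1)$. The vector $\operatorname{vec}(t)\in R^m$ has the type of $t$ as its first entry. The other entries are the components of $[\,[\![q]\!](t)\,]$ for the states $q$ of $M$ and $M'$. Undefined and unused entries are $0$.

**Lemma 1.** *Fix $f(t_1,\dots,t_k)$ and an index $i$. There is a tuple $\Phi$ of $R$-polynomials of size at most $(1+n(n+1))^n$ such that*

$$\operatorname{vec}(f(t_1,\dots,t_{i-1},t',t_{i+1},\dots,t_k))=\Phi(\operatorname{vec}(t'))$$

*for every $t'$ of the same type as $t_i$.*

*Proof.* The type of the whole tree and the applicable right-hand sides do not depend on $t'$. Consider the right-hand side $T$ of a defined state.

Give each output node and each call in $T$ an exit $0$, which leads nowhere, and an exit $j$ to its $j$th child or parameter argument. Exit $j$ of an $h$-node has weight $(h,j)$. Exit $j$ of a call has as weight the $j$th component of the called state on the corresponding subtree. For calls on $x_i$ this weight is an unknown. All other weights are fixed elements of $R$.

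By (1), each component of the value of $T$ is a sum, over paths in $T$, of products of weights. Group the paths by the sequence of pairs (call on $x_i$, exit) that they use, where equal subterms count as the same call. Nested calls are different subterms. So the sequences have length at most $n$, and there are at most $(1+n(n+1))^n$ of them.

What lies below a call depends only on the subterm. For a fixed sequence, the pieces of the path before, between and after these calls can therefore be chosen independently. Each group thus sums to a single term $c_0Z_{i_1}c_1\cdots Z_{i_e}c_e$. ∎

**Lemma 2.** *There is a function $g$, depending only on $n$, with the following property. If a witness for $M,M'$ with the least number of nodes has depth $N>p$, then an $(m,g)$-chain of length $N$ exists.*

*Proof.* Let $t$ be this witness. For $1\le i\le N$ write $t=C_i[t_i]$, where $t_i$ is the subtree at the $i$th node of a longest path, counted from the root.

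If $i<j$ and $t_i,t_j$ have the same type, then $C_i[t_j]$ has the type of $t$ and is smaller, so it is not a witness. Since $N>p$, such a pair exists. Hence both transducers are defined on $t$, and $M(t)\ne M'(t)$.

Apply Lemma 1 at the first $i-1$ nodes of the path, and apply (1) to the initial parameters. This gives an $R$-polynomial $E_i$, of size bounded in terms of $n$ and $i$, with

$$E_i(\operatorname{vec}(t'))=[M(C_i[t'])]_0-[M'(C_i[t'])]_0$$

for all $t'$ of the type of $t_i$. Put

$$F_i=E_i\cdot\prod_{1\le k\le p,\ k\neq\operatorname{type}(t_i)}(Z_1-k),\qquad a_j=\operatorname{vec}(t_j).$$

Let $i<j$. If the types of $t_i$ and $t_j$ differ, the product vanishes at $a_j$. If they agree, $E_i$ vanishes at $a_j$. Finally, $F_j(a_j)$ is a nonzero integer multiple of $[M(t)]_0-[M'(t)]_0\ne0$. ∎

It remains to bound the length of $(m,g)$-chains.

## IV. From Noncommutative Polynomials to Differential Series

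Fix a field $K$ of characteristic $0$ with commuting derivations $\partial_1,\partial_2$ and the following two properties.

1. It contains elements $u_1,u_2,\dots$ whose derivatives $\partial_1^i\partial_2^ju_k$ are algebraically independent over $\mathbb Q$.
2. Every nonzero linear differential operator $L\in K[\partial_1,\partial_2]$ maps $K$ onto $K$.

To construct $K$, start with a rational function field satisfying the first property. Over any such differential field $K_0$, an equation $Ly=c$ with $L\neq0$ can be solved in an extension, as follows. The ring $\mathcal D=K_0[\partial_1,\partial_2]$ has no zero divisors. So $K_0$ embeds in the $\mathcal D$-module $(\mathcal D\oplus K_0)/\mathcal D(L,-c)$. Take the symmetric algebra of this module over $K_0$ and identify the class of $(0,1)$ with $1$. The result is a polynomial ring over $K_0$ with commuting derivations, in which the class of $(1,0)$ is a solution. Now pass to fractions, iterate and take unions.

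Let $O=K[[\hbar]]$, with the derivations acting on coefficients. Let $v(a)\in\mathbb N\cup\{\infty\}$ be the order of $a$ in $\hbar$. Note that $v(\partial_i a)\ge v(a)$. Besides its ordinary product, $O$ carries the product

$$a\star b=\sum_{k\ge0}\frac{\hbar^k}{k!}\,(\partial_2^ka)(\partial_1^kb). \tag{2}$$

It has unit $1$. It is associative, because both bracketings of $a\star b\star c$ equal

$$\sum_{i,j,k}\frac{\hbar^{i+j+k}}{i!\,j!\,k!}(\partial_2^{i+j}a)(\partial_1^i\partial_2^kb)(\partial_1^{j+k}c).$$

**Lemma 3.** *The substitution $\lambda_i\mapsto\hbar u_i$ defines an injective homomorphism $\iota:R\to(O,\star)$.*

*Proof.* The substitution converges and is a homomorphism. Let $\iota(P)=0$, and let $P_e$ be the homogeneous part of $P$ of degree $e$. The coefficients of $\iota(P_e)$ are homogeneous of degree $e$ in the derivatives of the $u_i$. So $\iota(P_e)=0$ for each $e$.

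We may specialize the $u_i$ to arbitrary polynomials in $\mathbb Q[s,\xi]$, with $\partial_1=\partial/\partial s$ and $\partial_2=\partial/\partial\xi$, and then put $\hbar=1$. Reading $\sum_kp_k(s)\xi^k$ as the operator $\sum_kp_k(s)(d/ds)^k$ turns (2) into composition. By choosing $p_0,p_1,\dots$ in turn, we can prescribe the values of such an operator on any finite set of powers of $s$.

Identify the words of length at most $e$ over the letters of $P$ with distinct powers of $s$. Let $u_i$ map $w$ to $\lambda_iw$ whenever $|w|<e$. The operator obtained from $P_e$ then maps the empty word to $P_e$. Hence $P_e=0$. ∎

In Sections V and VI, all products are the ordinary commutative ones.

## V. Good Charts

Let $\Omega=\mathbb N\times\mathbb N$. A point $(\nu,j)$ will eventually stand for position $j$ in a chain of length $\nu$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For $A\subseteq\Omega$, put

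$$J(A)=\{\,j\mid\{\nu\mid(\nu,j)\in A\}\in\mathcal U\,\}.$$

Call $A$ *large* if $J(A)\in\mathcal U$. The large sets form an ultrafilter on $\Omega$. We write *a.e.* for "on a large set". A function with values in $O$ is *null* if it vanishes a.e. It is a *unit* if its valuation is $0$ at every point.

A *chart* is a ring $B$ of functions from a large set, its *domain*, to $O$ that contains $\mathbb Q[[\hbar]]$ and contains $\sum_k\hbar^kb_k$ whenever all $b_k$ lie in $B$. For a set $S$ of $O$-valued functions on the domain, the chart generated by $B$ and $S$ is

$$B\langle S\rangle=\Big\{\sum_k\hbar^kp_k\ \Big|\ p_k\in B[S]\Big\}.$$

We write $B\sqsubseteq B'$, and say that $B$ lies *below* $B'$, if the domain of $B'$ is contained in that of $B$ and the restrictions of all elements of $B$ belong to $B'$.

For $r\in\{0,1,2\}$, let $\Theta_r$ be the set of monomials in $\partial_1,\dots,\partial_r$; thus $\Theta_0=\{1\}$. A chart is *$r$-stable* if it is closed under $\Theta_r$. We abbreviate $B\langle\Theta_rS\rangle$ by $B\langle S\rangle_r$.

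Fix a set $\mathcal C$ of functions $\Omega\to O$, called *coefficient functions*. We shall first take $\mathcal C=\emptyset$, and later the functions that depend only on $\nu$. For finite $C\subseteq\mathcal C$, put $B_C=B\langle C\rangle_2$. A *scale* is a function $\hbar^{e}$, where $e$ is a function with values in $\mathbb N$.

An *elementary extension* of $B$ is obtained by finitely many steps of the following kinds.

- **(E1)** Restrict to a smaller large set.
- **(E2)** Adjoin a scale, or pass to $B_C$ for a finite $C\subseteq\mathcal C$.
- **(E3)** Pass to $B\langle S/d\rangle$, where $S\subseteq B$, the function $d\in B$ vanishes nowhere, and $v(s)\ge v(d)$ everywhere for all $s\in S$.

By (E1), we may assume that finitely many statements which hold a.e. hold everywhere. We do so without comment. In particular, a given $b\in B$ is then a unit or divisible by $\hbar$, and (E3) lets us adjoin $1/b$ or $b/\hbar$ accordingly.

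Let $\operatorname{Null}(B)$ be the set of points of the domain at which all null elements of $B$ vanish. Consider two properties of a chart.

- **(M)** Every nonempty $S\subseteq B$ has an element $d$ such that, on a single large set, $v(s)\ge v(d)$ for all $s\in S$.
- **(U)** For every sequence $C_1,C_2,\dots$ of finite subsets of $\mathcal C$, the set $\bigcap_iJ(\operatorname{Null}(B_{C_i}))$ belongs to $\mathcal U$.

Applying (M) to the set of null elements shows that $\operatorname{Null}(B)$ is large. So (M) implies (U) when $\mathcal C=\emptyset$.

A chart is **good** if all its elementary extensions, including the chart itself, satisfy (M) and (U). Elementary extensions of good charts are good.

**Lemma 4.**

1. *If $B\sqsubseteq B'$, every elementary extension of $B$ lies below an elementary extension of $B'$. In particular, any two elementary extensions of $B$ lie below a third.*
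2. *Properties (M) and (U), and goodness, pass from a chart to all charts below it.*
3. *Every elementary extension of an $r$-stable chart lies below an $r$-stable elementary extension.*

*Proof.* For (1), perform the same steps on $B'$. For (2), property (M) passes down by restriction, and (U) passes down because $\operatorname{Null}(B_C)\supseteq\operatorname{Null}(B'_C)$. Goodness then passes down by (1).

For (3), only (E3) needs attention. Replace $S$ by $\Theta_r(S\cup\{d\})$, which is allowed because derivations do not lower valuations. The result is $r$-stable, since $\partial(s/d)=\partial s/d-(s/d)(\partial d/d)$. ∎

A countable family $(b_\gamma)$ is *convergent in $B$* if $b_\gamma\in\hbar^{k_\gamma}B$ for natural numbers $k_\gamma$ of which only finitely many lie below any given bound. The next lemma divides by a dominant entry without losing convergence.

**Lemma 5.** *Let $B$ satisfy (M). Consider any set of convergent families in $B$ in which some entry is not null. Then there are an entry $d$ and an elementary extension in which $d$ vanishes nowhere and all the families $(b_\gamma/d)$ are convergent. The extension adjoins only functions of the form $\hbar^kb_\gamma/d$ with $k\in\mathbb Z$.*

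*Proof.* Choose an entry $d$ of least valuation by (M). It is not null, so we may assume that it vanishes nowhere.

Write each entry as $b_\gamma=\hbar^{k_\gamma}b'_\gamma$, and apply (M) to the set of all $b'_\gamma$ from all the families. It returns some $b'$, where $\hbar^{k}b'$ is an entry. On a single large set we then have

$$v(\hbar^kb'_\gamma)\ge v(\hbar^kb')\ge v(d)$$

for all entries. Adjoin all $b_\gamma/d$ and $\hbar^kb'_\gamma/d$ by (E3). For $k_\gamma\ge k$ we have $b_\gamma/d=\hbar^{k_\gamma-k}\cdot(\hbar^kb'_\gamma/d)$, which proves convergence. ∎

**Lemma 6.** *For $\mathcal C=\emptyset$, the chart $\mathbb Q[[\hbar]]$ of constant functions is good.*

*Proof.* We show that all its elementary extensions are Noetherian rings. Step (E1) forms a quotient. A chart $B\langle s\rangle$ is a quotient of $B[X][[X']]$, so it is Noetherian if $B$ is. In (E3), finitely many elements of $S$ generate the ideal $SB$, and it suffices to adjoin their quotients by $d$.

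A Noetherian chart satisfies (M). Indeed, choose finitely many elements of $S$ that generate $SB$, and among them one whose valuation is a.e. least. ∎

## VI. Adjoining an Unknown

The set $\mathcal C$ is arbitrary in this section. Our goal is the following statement for $r=2$.

> $(\mathrm A_r)$ If $B$ is good and $r$-stable, then $B\langle a\rangle_r$ is good for every $O$-valued function $a$.

We treat $r=0,1,2$ in turn. To *enlarge* an $r$-stable chart means to replace it by an $r$-stable elementary extension. By Lemma 4, any elementary extension can be achieved in this way.

### Series and roots

Let $B[Y]$ be the polynomial ring in variables $Y_\theta$, $\theta\in\Theta_r$. Evaluation at a function $a$ substitutes $\theta a$ for $Y_\theta$. We write $D^\alpha$ for iterated partial derivatives in these variables, and $F_\theta$ for $\partial F/\partial Y_\theta$.

Fix a monomial order, and let $H\in B[Y]$ be monic. Division with remainder shows that $B[Y][1/H]$ is a free $B$-module. For $H=1$ the basis consists of the monomials. Otherwise it consists of the $Y^\gamma H^k$ with $k\in\mathbb Z$ and $Y^\gamma$ not divisible by the leading monomial of $H$. At each point of the domain, this basis reduces modulo $\hbar$ to the corresponding basis over $K$.

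A *series* over $B$ with denominator $H$ is a sum $\sum_k\hbar^kP_k$ with $P_k\in B[Y][1/H]$. Equivalently, its coefficients in the basis form a convergent family. A series can be evaluated at any $a$ for which $H(a)$ is a unit.

Suppose that $B$ is $r$-stable and contains $y$, $1/H(y)$ and a scale $\sigma/\hbar$. Then $H(y+\sigma Y)\in H(y)(1+\hbar B[Y])$. For every series $F$ we therefore obtain a series with denominator $1$:

$$F(y+\sigma Y)=\sum_\gamma\sigma^{|\gamma|}\,\frac{D^\gamma F(y)}{\gamma!}\,Y^\gamma. \tag{3}$$

A function $y$ is a *root over $B$* if $G(y)=0$ for some series $G$ over $B$ such that some $G_\theta(y)$ is a unit.

**Lemma 7.** *Suppose that $v(G(a))>0$ everywhere and some $G_\theta(a)$ is a unit. Then there is a root $y$ with $G(y)=0$ and $v(a-y)=v(G(a))$.*

*Proof.* Work at one point, and let $e=v(G(a))$. If $e=\infty$, take $y=a$.

Otherwise let $L$ be the reduction of $\sum_\theta G_\theta(a)\theta$ modulo $\hbar$. It is a nonzero operator of finite order. Put $y_e=a$. Suppose $y_k\equiv a\pmod\hbar$ and $v(G(y_k))\ge k\ge1$. For $z\in K$,

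$$G(y_k+\hbar^kz)\equiv G(y_k)+\hbar^kLz\pmod{\hbar^{k+1}}.$$

As $L$ is surjective, we can choose $y_{k+1}=y_k+\hbar^kz$ with $v(G(y_{k+1}))\ge k+1$.

The limit $y$ satisfies $G(y)=0$ and $v(a-y)\ge e$. Conversely, $e=v(G(a)-G(y))\ge v(a-y)$. Finally, $G_\theta(y)\equiv G_\theta(a)\pmod\hbar$. ∎

We first reduce $(\mathrm A_r)$ to its special case for roots.

> $(\mathrm R_r)$ If $B$ is good and $r$-stable, then $B\langle y\rangle_r$ is good for every root $y$ over $B$.

### From roots to arbitrary unknowns

Call a chart *simple* if it has the form

$$E=B\langle a\rangle_r\langle1/H(a)\rangle,$$

where $B$ is good and $r$-stable, $H$ is monic and $H(a)$ is a unit. Its elements are the values $F(a)$ of the series over $B$ with denominator $H$.

**Lemma 8.** *Assume $(\mathrm R_r)$. Let $E$ be simple as above, and let $\mathcal F$ be a set of series with denominator $H$ in which some coefficient is not null. Then at least one of the following holds.*

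1. *$E$ is good.*
2. *There are a simple chart $E'\sqsupseteq E$ and a nowhere vanishing function $d$ such that $F(a)/d\in E'$ for all $F\in\mathcal F$, and one of these quotients is a unit.*

*Proof.* By Lemma 5, we may enlarge $B$ and divide all members of $\mathcal F$ by one of their coefficients. So assume that some $F\in\mathcal F$ has a coefficient $1$.

Let $\mu$ be the least $|\alpha|$ such that $D^\alpha F(a)$ is a.e. a unit for some $F\in\mathcal F$. This number is finite. To see this, take $F$ with a coefficient $1$ and write $F\equiv P/H^k\pmod\hbar$ with $P\in B[Y]$. At each point, the reduction of $P/H^k$ is a nonzero rational function, so it vanishes to order at most $\deg P$. Only finitely many $\alpha$ with $|\alpha|\le\deg P$ involve just the variables of $P$ and $H$. One of them works a.e.

We use induction on $\mu$. If $\mu=0$, alternative (2) holds with $E'=E$ and $d=1$.

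Let $\mu>0$, attained by $F_0$ and $\alpha$. Remove one differentiation from $\alpha$ to obtain $\beta$, and put $G=D^\beta F_0$. By minimality of $\mu$, we have $v(G(a))>0$. Lemma 7 gives a root $y$ with

$$e:=v(a-y)=v(G(a))>0.$$

By $(\mathrm R_r)$, the $r$-stable chart $B_1=B\langle y\rangle_r\langle1/H(y)\rangle$ is good. If $a=y$ a.e., then $E\sqsubseteq B_1$ and alternative (1) holds.

Otherwise $e$ is finite. Put $\sigma=\hbar^e$ and $w=(a-y)/\sigma$, and adjoin the scale $\sigma/\hbar$ to $B_1$. In (3), every coefficient of degree $k$ has valuation at least $ke$. The coefficient of $Y^\alpha$ in $F_0(y+\sigma Y)$ has valuation exactly $\mu e$. By Lemma 5, we can enlarge $B_1$ and find a coefficient $d'$ such that all

$$F^*(Y)=F(y+\sigma Y)/d'\qquad(F\in\mathcal F)$$

are series over $B_1$. One of them has a coefficient $1$, and $v(d')\le\mu e$. Moreover $F(a)=d'F^*(w)$, and $E\sqsubseteq B_1\langle w\rangle_r$ by (3).

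We claim that the number $\mu^*$ belonging to the series $F^*$ and the function $w$ is smaller than $\mu$.

- If $v(d')=\mu e$ a.e., then $D^\beta F_0^*(w)=\sigma^{\mu-1}G(a)/d'$ is a unit. So $\mu^*\le\mu-1$.
- If $v(d')<\mu e$ a.e., then all coefficients of degree at least $\mu$ in the $F^*$ have positive valuation. The series with a coefficient $1$ therefore reduces to a nonzero polynomial of degree less than $\mu$. Again $\mu^*<\mu$.

The induction hypothesis, applied to $B_1\langle w\rangle_r$ and the $F^*$, completes the proof. ∎

**Lemma 9.** *$(\mathrm R_r)$ implies $(\mathrm A_r)$.*

*Proof.* Let $E$ be any simple chart, with $B,a,H$ as above. We prove that $E$ satisfies (M) and (U), and that one elementary step from $E$ leads below a chart that is simple or good. By Lemma 4 and induction on the number of steps, every simple chart is then good. The three claims are clear if $E$ is good, so assume that it is not.

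*Property (M).* Represent the elements of $S$ by series. If all their coefficients are null, all of $S$ vanishes on the large set $\operatorname{Null}(B)$. Otherwise alternative (2) of Lemma 8 gives an element of least valuation.

*Property (U).* For finite $C\subseteq\mathcal C$, the chart $E_C$ is simple over $B_C$. It is not good, because $E\sqsubseteq E_C$. Let $F(a)$ be a null element of $E_C$. If $F$ had a coefficient that is not null, Lemma 8 for $\{F\}$ would show that $F(a)\neq0$ a.e. So all coefficients of $F$ are null. Hence $\operatorname{Null}(E_C)\supseteq\operatorname{Null}(B_C)$, and (U) follows from (U) for $B$.

*Elementary steps.* Steps (E1) and (E2) can be performed on $B$ and give simple charts.

For a step $E\langle S/d_0\rangle$, apply Lemma 8 to series representing $S\cup\{d_0\}$. This is possible because $d_0$ is not null. We obtain $d$ and a simple chart $E'=B'\langle w\rangle_r\langle1/H'(w)\rangle$ that contains $S/d$ and $u=d_0/d$. One of these quotients is a unit, and $d_0$ has the least valuation. So $u$ is a unit, and it remains to invert it.

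Write $u\in P(w)/H'(w)^k+\hbar E'$ with $P\in B'[Y]$. Enlarge $B'$ by inverting the unit coefficients of $P$ and dividing the others by $\hbar$. Then $P=bP_0+\hbar P_1$, where $b$ is invertible, $P_0$ is monic and $P_0(w)$ is a unit. By the geometric series, $1/u$ lies in the simple chart with denominator $H'P_0$. ∎

### Removing a derivation

**Lemma 10.** *Let $r\ge1$ and assume $(\mathrm A_{r-1})$. Let $B$ be good and $r$-stable. Suppose that $P\in B[Y]$ involves only derivatives of order at most $k$, that*

$$P(z)\in\hbar\,B\langle z\rangle_r,$$

*and that $P_\theta(z)$ is a unit for some $\theta$ of order $k$. Then $B\langle z\rangle_r$ is good.*

*Proof.* We may assume that $h=P_{\partial_r^k}(z)$ is a unit. For $r=1$ this is the hypothesis.

For $r=2$, replace $\partial_1$ by $\partial_1-\rho\partial_2$ with $\rho\in\mathbb Q$. The new value of $h$ is $\sum_i\rho^iP_{\partial_1^i\partial_2^{k-i}}(z)$. It is a.e. a unit for all but at most $k$ values of $\rho$. Goodness, $2$-stability, the chart $B\langle z\rangle_2$ and the assumptions on $K$ are unchanged by this replacement. So the induction may be run for all bases of $\mathbb Q\partial_1+\mathbb Q\partial_2$ at once, and $(\mathrm A_1)$ is available for the new $\partial_1$.

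Put

$$B'=B\langle z,\partial_rz,\dots,\partial_r^kz\rangle_{r-1}\langle1/h\rangle,\qquad E=B\langle z\rangle_r\langle1/h\rangle.$$

The chart $B'$ is good, by $k+1$ applications of $(\mathrm A_{r-1})$ and one step (E3). We show that $E=B'$.

We first claim that every $\theta z$ lies in the ring $B'+\hbar E$. Order the $\theta$ first by their order and then by their degree in $\partial_r$. If that degree is at most $k$, then $\theta z\in B'$. Otherwise $\theta=\theta'\partial_r^k$ with $\theta'\ne1$. By the chain rule,

$$\theta'(P(z))=h\cdot\theta z+\big(\text{a polynomial over }B\text{ in earlier derivatives of }z\big).$$

The left side lies in $\hbar E$, so the claim follows by induction.

Thus $E=B'+\hbar E$. Iterating this equality writes each element of $E$ as $\sum_i\hbar^ib_i$ with $b_i\in B'$. Hence $E=B'$. ∎

**Lemma 11.** *$(\mathrm R_0)$ holds. For $r\ge1$, $(\mathrm A_{r-1})$ implies $(\mathrm R_r)$.*

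*Proof.* Let $y$ be a root of a series $G$ with denominator $H$ over a good $r$-stable chart $B$.

*Step 1: lifting the residue of $y$.* Reducing a function $b$ modulo $\hbar$ gives a residue $\bar b$ in the ultrapower of $K$ with respect to the large sets. The residues of the elements of all elementary extensions of $B$ form a field $\kappa$, by Lemma 4 and (E3).

The numerator of the reduction of $G$ is a nonzero differential polynomial over $\kappa$ that vanishes at $\bar y$. Among all such polynomials choose $\bar P$ of least order $k$, and then of least total degree. In characteristic $0$, minimality implies $\bar P_\theta(\bar y)\ne0$ for some $\theta$ of order $k$.

Enlarge $B$ so that $\bar P$ lifts to some $P\in B[Y]$ with the same monomials. For $r=0$, choose $\bar P$ and $P$ monic. Lemma 7 gives a function $z\equiv y\pmod\hbar$ with $P(z)=0$.

*Step 2: $B\langle z\rangle_r$ is good.* For $r\ge1$ this is Lemma 10.

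Let $r=0$ and $\delta=\deg P$. For every elementary extension $B'$ of $B$ we have $B'\langle z\rangle=\sum_{i<\delta}B'z^i$. Moreover,

$$v\Big(\sum_{i<\delta}b_iz^i\Big)=\min_iv(b_i)\quad\text{a.e.}\qquad(b_i\in B'). \tag{4}$$

This is clear if all $b_i$ are null. Otherwise divide by a coefficient of least valuation, and use that $1,\bar y,\dots,\bar y^{\delta-1}$ are linearly independent over $\kappa$.

By (4), property (M) for $B'\langle z\rangle$ follows from (M) for the set of all coefficients. Equation (4) also gives $\operatorname{Null}(B'\langle z\rangle_C)\supseteq\operatorname{Null}(B'_C)$, and hence (U).

It remains to see that an elementary step from $B'\langle z\rangle$ leads below a chart of the same form. This is clear for (E1) and (E2). Consider a step adjoining $S/d_0$. Choose a coefficient $d$ of least valuation among those of $S\cup\{d_0\}$, and adjoin to $B'$ the quotients of all these coefficients by $d$. Then $S/d\subseteq B'\langle z\rangle$, and $u=d_0/d$ is a unit by (4).

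The inverse of $\bar u$ in the field $\kappa[\bar y]$ lifts to some $u'\in B'\langle z\rangle$ after enlarging $B'$. By (4), the coefficients of $uu'-1$ are divisible by $\hbar$. After a further enlargement, $uu'\in1+\hbar B'\langle z\rangle$. So $1/u\in B'\langle z\rangle$, as required.

*Step 3: from $z$ to $y$.* The chart $B_1=B\langle z\rangle_r\langle1/H(z)\rangle$ is good and $r$-stable. Write $y=z+\hbar w$. Taylor expansion gives a series $G_2$ over $B_1$, with denominator $1$, such that

$$0=G(z)/\hbar+\sum_\theta G_\theta(z)\,\theta w+\hbar\,G_2(w).$$

The family $(G_\theta(z))_\theta$ is convergent, and one of its members is a unit. Enlarge $B_1$ by $G(z)/\hbar$ and by the finitely many missing quotients $G_\theta(z)/\hbar$ of non-units. Put

$$P'(Y)=G(z)/\hbar+\sum_{\theta:\ G_\theta(z)\text{ a unit}}G_\theta(z)\,Y_\theta .$$

Then $P'(w)\in\hbar B_1\langle w\rangle_r$.

For $r\ge1$, Lemma 10 shows that $B_1\langle w\rangle_r$ is good. For $r=0$, invert the coefficient of $Y$ in $P'$. This gives $w\in B_1+\hbar B_1\langle w\rangle$, and iteration yields $B_1\langle w\rangle=B_1$. In both cases $B\langle y\rangle_r$ lies below a good chart. ∎

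Alternating Lemmas 11 and 9, we obtain:

**Theorem 12.** *For any set $\mathcal C$ of coefficient functions, if $B$ is good and $2$-stable, then so is $B\langle a\rangle_2$ for every $O$-valued function $a$.* ∎

## VII. Chains with Arbitrary Coefficients

Now let $\mathcal C$ consist of all functions $\Omega\to O$ that depend only on $\nu$. We need a new starting point for Theorem 12, since the elementary extensions of $\mathbb Q[[\hbar]]$ are no longer Noetherian.

**Lemma 13.** *For this $\mathcal C$, the chart $\mathbb Q[[\hbar]]$ is good.*

*Proof.* Apply Lemmas 4 and 6 and Theorem 12 with the empty set of coefficient functions, treating each adjoined member of $\mathcal C$ as an unknown. They show that every elementary extension of $\mathbb Q[[\hbar]]$ satisfies (M). Fix such an extension $B$. We must prove (U).

Consider the group of integer-valued functions on $\Omega$, modulo those that agree a.e. with a function of $\nu$. It is torsion-free. The exponents of the finitely many scales used to build $B$ therefore generate a free subgroup. Let $e_1,\dots,e_s$ represent a basis of it.

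A *monomial of exponent* $\alpha\in\mathbb Z^s$ is an $O$-valued function, on a large set, of the form

$$c(\nu)\,\hbar^{\alpha_1e_1+\dots+\alpha_se_s},\qquad c(\nu)\in K((\hbar)).$$

After a restriction, all scales used for $B$ are monomials. Coefficient functions and their derivatives are monomials too. By the choice of the basis, non-null monomials of different exponents have different valuations a.e.

Call a chart *monomial* if it is an elementary extension of $\mathbb Q[[\hbar]]$ generated by monomials. By collecting terms, each element $f$ of a monomial chart is the sum of a convergent family $(f_\alpha)$ in that chart, where $f_\alpha$ is a monomial of exponent $\alpha$. Call the $f_\alpha$ the *parts* of $f$.

Suppose that some part of $f$ is not null. Lemma 5 divides all parts by one of them, say $f_\alpha$. All but finitely many quotients are then multiples of $\hbar$ in the extension. The remaining ones, apart from $f_\alpha/f_\alpha$, have positive valuation and can be divided by $\hbar$. So

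$$f=f_\alpha(1+\hbar f') \tag{5}$$

with $f'$ in a monomial extension. In particular, $v(f)$ is a.e. the least valuation of a part of $f$, and a null element has only null parts.

We claim that $B$ lies below a monomial chart. Follow the construction of $B$. Steps (E1) and (E2) preserve monomial charts. For a step adjoining $S/d$, apply Lemma 5 to the parts of all elements of $S\cup\{d\}$, and let $b$ be the chosen part. Then $S/b$ lies in a monomial extension, and $v(b)=v(d)$ a.e. Write $d=d_\alpha(1+\hbar d')$ as in (5), and adjoin the monomial $b/d_\alpha$. The resulting monomial chart contains

$$S/d=(S/b)\,(b/d_\alpha)\,(1+\hbar d')^{-1}.$$

This proves the claim.

By Lemma 4, it now suffices to prove (U) for a monomial chart $E$ with domain $A$. For finite $C\subseteq\mathcal C$, the chart $E_C$ is monomial and has the same domain. So $\operatorname{Null}(E_C)$ is the set of points of $A$ at which all null monomials of $E_C$ vanish.

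Whether a monomial vanishes at $(\nu,j)\in A$ depends only on $\nu$. Hence $\operatorname{Null}(E_C)=A\cap(V\times\mathbb N)$ for some $V\subseteq\mathbb N$. This set is large by (M), so $V\in\mathcal U$. It follows that $J(\operatorname{Null}(E_C))=J(A)$ for every $C$, which gives (U). ∎

**Theorem 14.** *For every $m$ and every function $g:\mathbb N\to\mathbb N$, the lengths of $(m,g)$-chains are bounded.*

*Proof.* Suppose that for every $\nu$ there is a chain $F_1^\nu,\dots,F_\nu^\nu$, $a_1^\nu,\dots,a_\nu^\nu$ of length $\nu$. Define $a:\Omega\to O^m$ by $a(\nu,j)=\iota(a_j^\nu)$ for $1\le j\le\nu$, and by $0$ otherwise. Let $B$ be generated over $\mathbb Q[[\hbar]]$ by the $m$ components of $a$ and all their derivatives. By Lemma 13 and Theorem 12, $B$ is good.

Fix $i$. By adding terms with zero coefficients, we can write all $F_i^\nu$ with $\nu\ge i$ in one common shape, in which only the coefficients depend on $\nu$. Put $F_i^\nu=0$ for $\nu<i$. The images of the coefficients under $\iota$ form a finite set $C_i\subseteq\mathcal C$.

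Let $f_i(\nu,j)$ be the value of this expression at $a(\nu,j)$, computed with the product $\star$. By (2), every $2$-stable chart is closed under $\star$. So $f_i\in B_{C_i}$. The function $f_i$ is null, since it vanishes whenever $i<j\le\nu$.

By (U), some $j\ge1$ belongs to $J(\operatorname{Null}(B_{C_i}))$ for every $i$. Taking $i=j$, we find $\nu\ge j$ with

$$\iota\big(F_j^\nu(a_j^\nu)\big)=f_j(\nu,j)=0.$$

By Lemma 3, this contradicts the definition of a chain. ∎

We arrive at the main result.

**Theorem 15.** *For every $n$ there is a number $D(n)$ such that any two inequivalent $n$-bounded deterministic macro tree transducers, possibly partial and with regular look-ahead, have a witness of depth at most $D(n)$.*

*Consequently, equivalence of $n$-bounded transducers is decidable for every fixed $n$. It is decidable in polynomial time if the ranks of the input symbols are also at most $n$.*

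*Proof.* Take $p$, $m$ and $g$ from Section III; they depend only on $n$. Let $D(n)$ be the maximum of $p$ and the bound of Theorem 14. The first assertion follows from Lemma 2.

For fixed $n$, the algorithm contains the constant $D(n)$ and compares the two transducers on all inputs of at most this depth.

If the input ranks are at most $n$, these inputs have boundedly many nodes, so there are polynomially many of them. Calls in a right-hand side $T$ are then nested at most $n^2$ deep. If all called states return trees of size at most $s$, the value of $T$ has size at most $|T|\cdot s^{n^2}$. Iterating this bound $D(n)$ times shows that all outputs have polynomial size and can be computed and compared directly. ∎

## VIII. Application to other Types of Transducers

Theorem 14 allows arbitrary power series as coefficients, so the output symbols may stand for infinite trees. Let $\eta$ assign to each output symbol $h$ of rank $s$ a finite or infinite tree over another finite alphabet and the variables $y_1,\dots,y_s$. Extend $\eta$ to output trees by substitution.

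**Corollary 16.** *Let $M,M'$ be $n$-bounded. If $\eta\circ M\ne\eta\circ M'$, then these translations differ on an input of depth at most $D(n)$. For fixed $n$, their equality is decidable when the trees $\eta(h)$ are given by a first-order recursion scheme.*

*Proof.* The vector $[T]$ is defined for infinite trees as well. It still determines $T$ and satisfies (1). In Section III, apply $\eta$ to all outputs and give exit $j$ of an $h$-node the weight $[\eta(h)]_j$. Lemmas 1 and 2 then hold with the same $p$, $m$ and $g$. This proves the bound.

For a single input, the two outputs are again given by first-order recursion schemes. Equality of such trees reduces to equivalence of deterministic pushdown automata [5], which is decidable [20]. ∎

The theorem also applies to a noncommutative version of the polynomial automata of [2]. Such an automaton has finitely many registers with values in the free algebra $\mathbb Q\langle\Delta\rangle$, and an initial value for each. Every input letter updates the registers by $R$-polynomials with coefficients in $\mathbb Q\langle\Delta\rangle$. One more such polynomial gives the output. Call the automaton *$n$-bounded* if it has at most $n$ registers and all these polynomials have size at most $n$.

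**Corollary 17.** *If two $n$-bounded noncommutative polynomial automata are inequivalent, they differ on a word whose length is bounded in terms of $n$. For fixed $n$, their equivalence is decidable.*

*Proof.* Let $w$ be a shortest word on which they differ. For $1\le i\le|w|+1$ write $w=w_iw_i'$ with $|w_i'|=i-1$. Let $a_i$ consist of the register values of both automata after reading $w_i$. Let $F_i$ map register values to the difference of the outputs after reading $w_i'$.

The size of $F_i$ is bounded in terms of $n$ and $i$. For $i<j$, the word $w_jw_i'$ is shorter than $w$, so $F_i(a_j)=0$. Also $F_j(a_j)\ne0$. Theorem 14 bounds $|w|$. ∎

## IX. Conclusion

The depth of a smallest witness for two macro tree transducers is bounded in terms of their numbers of states, look-ahead states, parameters and different calls per subtree. Equivalence is therefore decidable whenever these numbers are fixed, however the parameters are used.

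The proof does not compute the bound. Theorem 14 argues by contradiction with an ultrafilter, and Lemma 6 takes generators of ideals that are given by infinitely many power series. A computable upper bound in Theorem 14, for the functions $g$ of Lemma 2, would answer Engelfriet's question for tree output in full.

For macro tree-to-string transducers over arbitrary output alphabets, even the bounded case is left open. Concatenation of parameters is not captured by the path representation (1).
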